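\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\rm TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ta}{t_{\rm an}}
\newcommand{\tq}{t_{\rm qu}}
\newcommand{\thit}{t_{\rm hit}}
\newcommand{\tent}{t_{\rm ent}}
\newcommand{\tsp}{t_{\rm sp}}

\begin{document}

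\title{Quenched mixing times and exit times for random walk\\ on dynamical percolation on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random walk on dynamical percolation, with density $p$ and refresh rate $\mu$, on an arbitrary finite connected graph. We prove that the quenched mixing time, the annealed mixing time and the maximal expected hitting time of a large set of vertices have the same order, with constants that depend on $p$ and $\mu$ but not on the graph. Uniformly in $p$ and $\mu$, and apart from a term coming from the relaxation of the edges, revealing the environment delays mixing by at most a logarithm of the number of edges. This factor can be attained. We also bound the quenched $L^2$ distance in every reversible Markovian environment by the spectral profile of the joint chain. On $\Z_n^d$ this gives the quenched bound $n^2/\mu$, which is sharp for $p<p_c$.

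\medskip\noindent
\emph{Keywords and phrases.} Dynamical percolation, quenched mixing, hitting times, entropy.\\
MSC 2020 \emph{subject classifications.} 60K35, 60K37, 60J27.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph with $m\ge1$ edges, and let $p\in(0,1)$ and $\mu\in(0,1]$. In \emph{dynamical percolation} every edge has its own Poisson clock of rate $\mu$. When the clock rings the edge is \emph{refreshed}: it is declared open (state $1$) with probability $p$ and closed (state $0$) otherwise. Call the resulting process $\eta=(\eta_t)_{t\ge0}$. A walker $X$ attempts a step at rate $1$, along an edge picked uniformly among those at its position, and the step succeeds exactly when that edge is open. The \emph{full system} $(X_t,\eta_t)$ is a Markov chain, reversible with respect to $\pi\times\pi_p$, where $\pi(x)=\deg(x)/2m$ and $\pi_p$ is product measure. Given the whole trajectory $\eta$, the walk is a time-inhomogeneous Markov chain that preserves $\pi$.

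Write $\nu_{x,t}$ for the law of $X_t$ given $\eta$ when $X_0=x$. Write $\PP_\zeta$ for the law of the environment started from $\zeta$, and $\PP_{x,\zeta}$ for that of the full system. The \emph{annealed} and \emph{quenched} distances to equilibrium are
\[
d_{\rm an}(t)=\max_{x,\zeta}\tv{\E_\zeta\,\nu_{x,t}-\pi},\qquad
d_{\rm qu}(t)=\max_{x,\zeta}\E_\zeta\tv{\nu_{x,t}-\pi}.
\]
Both are non-increasing. Let $\ta$ and $\tq$ be the first times at which they are at most $1/4$. With $\tau_A$ the hitting time of $A\subseteq V$ by $X$, put
\[
\thit=\max\{\E_{x,\zeta}\,\tau_A:\ x\in V,\ \zeta\in\{0,1\}^E,\ \pi(A)\ge1/2\}.
\]
This is the worst expected exit time from a set of measure at most $1/2$. We have
\begin{equation}\label{easy}
1\le\thit\le4\ta\le4\tq .
\end{equation}
For the first inequality take $A=V\setminus\{x\}$. For the second note that $X_{\ta}\in A$ with probability at least $1/4$ from every initial state. The third is convexity.

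The model was introduced by Peres, Stauffer and Steif, whose results on the torus include the following.

\begin{theorem}[\cite{PStS}]\label{old1}
Let $G=\Z_n^d$, $\mu\le1/2$, and let $n$ be large. Then $\ta\ge c(d)n^2$ for every $p$. If $p<p_c(\Z^d)$, then $\ta$ has order $n^2/\mu$, with constants depending on $d$ and $p$.
\end{theorem}

Peres, Sousi and Steif then took up the quenched problem, using evolving sets.

\begin{theorem}[\cite{PSoS1}]\label{old2}
Let $G=\Z_n^d$, $\mu\le1/2$ and $p\ge\delta>0$. Then $\thit\le C(d,\delta)n^2/\mu$ and $\tq\le C(d,\delta)n^2/\mu^4$.
\end{theorem}

As they point out, an annealed bound on mixing says nothing in general about quenched mixing. A walk driven by random permutations can be uniform on average after one step while being a function of its environment for ever. Quenched bounds have therefore been proved one geometry at a time. In \cite{PSoS2} the supercritical torus is shown to mix in quenched time $n^2+1/\mu$, up to powers of $\log n$, if the infinite cluster has density above $1/2$. For the remaining supercritical $p$ the result there concerns exit times and mixing at a stopping time. A related model on the complete graph is treated in \cite{CSZ}.

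On general graphs, Hermon and Sousi \cite{HS} bounded the uniform mixing time of the full system by the spectral profile of simple random walk. They also recorded a quenched bound of order $(p\mu)^{-1}\log|V|$ times the relaxation time of simple random walk. For the annealed diffusion constant, including the critical window in high dimensions, see \cite{ZP}.

Our main result is that all the inequalities between times in \eqref{easy} can be reversed, on every graph.

\begin{theorem}\label{main}
For all $p\in(0,1)$ and $\mu\in(0,1]$ there is $C(p,\mu)<\infty$ such that, for every finite connected graph,
\[
\tfrac14\thit\le\ta\le\tq\le C(p,\mu)\,\thit .
\]
\end{theorem}

No assumption is made on the degrees or on the geometry. The next theorem makes the constant explicit. From now on $C$ and $c$ are positive universal constants, and
\[
L=\log(2m),\qquad K=\frac{1+\log(1/p)}{\mu},\qquad \kappa=\min\{K,L\}.
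\]

\begin{theorem}\label{quant}
For all $G$, $p$ and $\mu$,
\[
{\rm(i)}\quad \tq\le C\kappa\Big(\ta+\frac1\mu\Big),
\qquad\qquad
{\rm(ii)}\quad \ta\le\frac{C}{\mu^2}\log\Big(\frac1{p(1-p)}\Big)\,\thit .
\]
\end{theorem}

Unless $\mu$ is very small, we can also say what separates $\tq$ from $\ta$. Let $D(\cdot\|\cdot)$ denote relative entropy, and define the \emph{entropic time}
\[
\tent=\inf\Big\{t:\ \max_{x,\zeta}\E_\zeta D(\nu_{x,t}\|\pi)\le1+\frac L{100}\Big\}.
\]
At this time the quenched law may still live on a polynomially small part of the graph.

\begin{theorem}\label{formula}
If $\mu\ge m^{-1/2}$, then
\[
c\,(\ta+\tent)\le\tq\le C\Big(\ta+\tent+\frac\kappa\mu\Big).
\]
\end{theorem}

We next give three bounds in which no power of $\mu$ is lost. Let $\gamma_G$ and $\Lambda_G$ be the spectral gap and the spectral profile of rate one simple random walk on $G$, as defined in Section~\ref{setup}. With $\pi_*=\min_x\pi(x)$, set
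\[
\tsp=\frac1{\gamma_G}+\int_{\pi_*}^{1/2}\frac{du}{u\Lambda_G(u)} .
\]
Let $t_\infty$ be the first time at which all transition densities of the full system are within $1/4$ of $1$.

\begin{corollary}\label{cor}
{\rm(i)} For all $G$, $p$ and $\mu$ we have $\tq\le C\tsp/(p\mu)$. In particular $\tq\le C(d)n^2/(p\mu)$ on $\Z_n^d$.

\noindent{\rm(ii)} If $\mu\ge m^{-1/2}$, then $\tq\le Ct_\infty$.

\noindent{\rm(iii)} On $\Z_n^d$, if $n\ge n_0(d)$, $\mu\le1/2$ and $p\mu\ge n^{-1/100}$, then $\tq\le C(d)\,\ta$.
\end{corollary}

Part (i) is the quenched form of the spectral profile bound of \cite{HS}. It replaces $\mu^4$ by $\mu$ in Theorem~\ref{old2}, which is optimal for $p<p_c$ by Theorem~\ref{old1}. Part (iii) holds below, at and above $p_c$, and its proof does not need the order of $\ta$.

\noindent\emph{Remarks.} (i). The threshold $1/4$ in $\tq$ plays no special role, because
\begin{equation}\label{submult}
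d_{\rm qu}(s+t)\le2\,d_{\rm qu}(s)\,d_{\rm qu}(t).
\end{equation}
To see this, write $\nu_{x,s}-\pi=\tv{\nu_{x,s}-\pi}(\alpha-\beta)$ with probability measures $\alpha,\beta$ determined by the environment up to time $s$. After a further time $t$ each of them is, in conditional expectation, within $d_{\rm qu}(t)$ of $\pi$. Markov's inequality now gives $\PP_\zeta(\tv{\nu_{x,t}-\pi}>\varepsilon)\le\varepsilon$ for $t\ge C\tq\log(2/\varepsilon)$, which is the form used in \cite{PSoS1}.\\
(ii). Total variation mixing times are not stable under bounded changes of conductances \cite{DP}. One therefore cannot expect to obtain Theorem~\ref{main} from a comparison of Dirichlet forms alone.\\
(iii). We do not determine the best dependence on $\mu$ in Theorem~\ref{quant} for fixed $p$, and we do not identify the order of $\ta$ in any new regime.

The proof of Theorem~\ref{quant}(i) has two parts. The first is a differential inequality for the information that the walker's position carries about a single edge. It shows that the quenched entropy falls by a fixed proportion in every $K$ annealed mixing times. Iterating this all the way would cost an extra factor $\log\log m$. The second part avoids that loss. Once the forward and backward quenched laws have polynomially small atoms, the transition probabilities between them concentrate around their annealed values. When $K$ is as large as $L$ we use instead two walkers in the same environment, which together with it form a reversible chain.

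Several of the ideas have a history. The equivalence of mixing and hitting of large sets for reversible Markov chains is due to Peres and Sousi \cite{PS} and Oliveira \cite{O}, and our use of a maximal inequality follows Basu, Hermon and Peres \cite{BHP}. Two conditionally independent walkers are a standard device for quenched statements \cite{BS,HH}. Quattropani and Sau \cite{QS} combined them with Nash inequalities to study the averaging process, where entropic obstructions to mixing also appear \cite{CDSZ,CQS}. Joining a forward and a backward spreading phase by a concentration estimate is familiar from walks on random graphs \cite{BCS}.

We end the introduction by showing that the factor $L$ in Theorem~\ref{quant}(i) can be attained. The example imitates repeated averages on the complete graph \cite{CDSZ}.

\begin{proposition}\label{example}
Let $G$ be the complete graph on $n$ vertices, $p=n^{-3}$ and $\mu=1/n$. For large $n$ we have $\ta\le Cn^3$ and $\tq\ge cn^3\log n$.
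\end{proposition}

\begin{proof}[\bf Proof]
The number of open edges is a birth and death chain. It increases at rate at most $n^{-2}$, and from $k$ it decreases at rate at least $k/2n$. So it reaches $0$ in mean time $O(n\log n)$ from any state, and in mean time $O(n)$ from $1$. We may therefore start from a vertex $x$ and the empty configuration.

Successive returns to the empty configuration take mean time $O(n^2)$. In each such cycle, with probability at least $c/n$, an edge at $x$ opens, the walker crosses it, and it closes before anything else happens. Hence the first time $\sigma$ at which the configuration is empty and $X\ne x$ has mean $O(n^3)$. By symmetry $X_\sigma$ is uniform on $V\setminus\{x\}$ and independent of $\sigma$. Since $\pi$ is preserved, the law of $X_t$ is within $\PP(\sigma>t)+1/n$ of $\pi$. This proves the first bound.

For the second, start from the empty configuration and consider $j=\lfloor\log n\rfloor$ consecutive intervals of length $n^3/4$. With probability at least $1-j/n$ the configuration is empty at all their endpoints. On that event the walker uses, in each interval, only edges refreshed to open during that interval. These edges form independent Erd\H os--R\'enyi graphs with parameter at most $1/4n$, whose mean cluster size is at most $4/3$. So at time $jn^3/4$ the quenched law is carried by a set of mean size at most $(4/3)^j=o(n)$.
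\end{proof}

\section{General setup}\label{setup}

For a function on the state space of a reversible chain, $\ip\cdot\cdot$, $\|\cdot\|$ and $\|\cdot\|_1$ refer to the stationary measure. Let $\EE$ be the Dirichlet form of the chain and $\gamma$ its spectral gap. For $0<u\le1/2$ the spectral profile $\Lambda(u)$ is the infimum of $\EE(F)/\|F\|^2$ over non-zero $F\ge0$ whose support has measure at most $u$, with $\inf\varnothing=\infty$. It is non-increasing and at least $\gamma/2$. For $F\ge0$ and $\theta=\|F\|_1/u$, the support of $(F-\theta)_+$ has measure at most $u$, and $F^2\le(F-\theta)_+^2+2\theta F$. Hence
\begin{equation}\label{nash}
\|F\|^2\le\frac{\EE(F)}{\Lambda(u)}+\frac2u\|F\|_1^2 .
\end{equation}

Now let $\eta$ be any irreducible continuous time chain on a finite set $\Omega$, reversible with respect to $\rho$. Let $\pi$ be a positive probability measure on a finite set $V$ with $|V|\ge2$. For each $\zeta\in\Omega$ let $\LL_\zeta$ be a Markov generator on $V$ that is reversible with respect to $\pi$, with Dirichlet form $\EE_\zeta$. It need not be irreducible. The walk $X$ moves according to $\LL_{\eta_t}$ at time $t$. We call this a \emph{reversible Markovian environment}. The joint chain $(X,\eta)$ is reversible with respect to $\pi\times\rho$, and its Dirichlet form is
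\[
\EE(F)=\sum_\zeta\rho(\zeta)\EE_\zeta(F(\cdot,\zeta))+\sum_x\pi(x)\EE_{\rm env}(F(x,\cdot)),
\]
where $\EE_{\rm env}$ is the form of $\eta$. We assume that the joint chain is irreducible. From here on $P_t$, $\EE$, $\gamma$ and $\Lambda$ are its semigroup, form, gap and profile.

Given $\eta$, the density of the walk with respect to $\pi$ solves $\partial_tf_t=\LL_{\eta_t}f_t$, and we write $f_t=U_{s,t}f_s$. The operator $U_{s,t}$ and its adjoint preserve positivity, constants and $\pi$-integrals. For a density $f$ put $\Ent(f)=D(f\pi\|\pi)$ and $\chi^2(f\pi)=\|f-1\|^2$. Recall that
\begin{equation}\label{chi}
4\tv{\nu-\pi}^2\le\chi^2(\nu),\qquad D(\nu\|\pi)\le\log(1+\chi^2(\nu)).
\end{equation}

The following theorem bounds the quenched distance by annealed quantities only. Unlike the general theorem of \cite{PSoS1}, it requires reversibility. In exchange it needs no laziness and no lower bound on the expansion in a single step.

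\begin{theorem}\label{general}
In a reversible Markovian environment, let $r\in[\pi_*,1/2]$ and $I(r)=\int_{\pi_*}^r\frac{du}{u\Lambda(u)}$. For all $s\ge0$, at time $t=4I(r)+s$,
\[
\sum_\zeta\rho(\zeta)\max_x\E_\zeta\,\chi^2(\nu_{x,t})\le8r^{-3/2}\ee^{-\gamma s}.
\]
\end{theorem}

The proof is in Section~\ref{twowalkers}.

\section{Random walk on dynamical percolation}

In this section we deduce the results of the introduction from Theorem~\ref{general} and from two propositions that are proved in Section~\ref{entropy}.

For an edge $e=\{x,y\}$ write $\nabla_ef=f(x)-f(y)$, with an arbitrary fixed orientation. We have $\LL_\zeta=\sum_e\zeta(e)\LL_e$, where $\LL_e$ generates the jumps across $e$ and
\[
\ip g{\LL_ef}=-\frac1{2m}\nabla_eg\,\nabla_ef .
\]
Let $\EE_G$ be the Dirichlet form of simple random walk, so that $\EE_\zeta(f)\le\EE_G(f)\le2\|f\|^2$. Note also that $\log(1/\pi_*)\le L\le2\log(1/\pi_*)$. Let $\FF_t$ be generated by the refreshes up to time $t$, meaning both their times and their outcomes.

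\begin{proposition}\label{contraction}
For every density $f$ and every $\zeta$,
\[
\E_\zeta\Ent(U_{0,\ta}f)\le\Big(1-\frac1{26K}\Big)\Ent(f)+\frac12 .
\]
\end{proposition}

The second proposition concerns the law of the walk given the \emph{current} configuration. Put
\[
d_{\rm co}(t)=\max_{x,\zeta}\tv{\PP_{x,\zeta}((X_t,\eta_t)\in\cdot)-\pi\times\PP_\zeta(\eta_t\in\cdot)} .
\]

\begin{proposition}\label{conditional}
There is $t_*\le C(\ta+\kappa/\mu)$ with $d_{\rm co}(t_*)\le1/100$.
\end{proposition}

We need three lemmas. The first statement below is essentially contained in \cite{HS}; we include a short proof.

\begin{lemma}\label{gap}
{\rm(a)} $\gamma\ge p\mu\gamma_G/6$, and $\Lambda(u)\ge p\mu\Lambda_G(4u)/10$ for $\pi_*\le u\le1/8$.

\noindent{\rm(b)} $1/\gamma\le C(\ta+1/\mu)$.

\noindent{\rm(c)} $1/\gamma\le5\thit/\mu$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\bar F(x)=\sum_\zeta\pi_p(\zeta)F(x,\zeta)$. The environment has spectral gap $\mu$, and
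\[
p\,\EE_G(\bar F)=\sum_\zeta\pi_p(\zeta)\EE_\zeta(\bar F)\le2\sum_\zeta\pi_p(\zeta)\EE_\zeta(F(\cdot,\zeta))+4\|F-\bar F\|^2 .
\]
Therefore
\begin{equation}\label{bar}
\|F-\bar F\|^2\le\EE(F)/\mu,\qquad p\,\EE_G(\bar F)\le4\EE(F)/\mu .
\end{equation}

(a) The bound on $\gamma$ follows from $\Var F=\|F-\bar F\|^2+\Var\bar F$ and $\gamma_G\le2$. If $F\ge0$ has support of measure at most $u$, then $\|\bar F\|_1^2\le u\|F\|^2$. By \eqref{nash} for simple random walk,
\[
\|\bar F\|^2\le\EE_G(\bar F)/\Lambda_G(4u)+\|F\|^2/2 .
\]
Add $\|F-\bar F\|^2$ and use \eqref{bar}, together with the fact that $\Lambda_G\le1$ on $[\pi_*,1/2]$.

(b) Let $F$ be a unit eigenfunction for $\gamma$, and let $T=\ta$. Expanding $\bar F=F-(F-\bar F)$ gives
\[
\ip{\bar F}{P_T\bar F}\ge\ee^{-\gamma T}\big(1-2\|F-\bar F\|^2\big)\ge\ee^{-\gamma T}(1-2\gamma/\mu).
\]
The left side equals $\ip{\bar F}{Q\bar F}$, where $Q(x,y)=\PP_{x,\pi_p}(X_T=y)$. This kernel is reversible with respect to $\pi$, and any two of its rows are within $1/2$ in total variation. Its eigenvalues on functions of mean zero are thus at most $1/2$. So either $\gamma\ge\mu/8$ or $\ee^{-\gamma T}\le2/3$.

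(c) Suppose $g:V\to\mathbb R$ vanishes on a set $A$ with $\pi(A)\ge1/2$. The full system killed when $X$ enters $A$ has smallest eigenvalue at least $1/\thit$, because from a quasi-stationary law the killing time is exponential. Hence $\|g\|^2\le\thit\,p\,\EE_G(g)$. Apply this to the positive and negative parts of $\bar F$ minus a median. This gives $\Var\bar F\le\thit\,p\,\EE_G(\bar F)$, and \eqref{bar} and \eqref{easy} finish the proof.
\end{proof}

\begin{lemma}\label{burn}
For every $r\in[\pi_*,1/2]$,
\begin{equation}\label{qubound}
\tq\le C\big(L/\mu+I(r)+\gamma^{-1}\log(1/r)\big).
\end{equation}
If $m$ exceeds a universal constant and $r_0=(2m)^{-1/200}$, then $\tent\le6L/\mu+4I(r_0)$. Finally,
\begin{equation}\label{logbound}
\tq\le CL(\ta+1/\mu).
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
At time $6L/\mu$ the law of the configuration is within $\delta=m(2m)^{-6}\le1/64$ of $\pi_p$. Let $\Phi$ be a convex function of a probability measure, with values in $[0,M]$. By the Markov property,
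\[
\E_\zeta\Phi(\nu_{x,6L/\mu+t})\le M\delta+\sum_\xi\pi_p(\xi)\max_y\E_\xi\Phi(\nu_{y,t}).
\]
Take for $\Phi$ the total variation distance to $\pi$, or the relative entropy, and use \eqref{chi}, Jensen's inequality and Theorem~\ref{general}. In the first case we obtain \eqref{qubound}. In the second, with $r=r_0$ and $s=0$, we obtain the bound $L\delta+\log9+3L/400$. This is at most $1+L/100$ for large $m$. Lastly, \eqref{logbound} is \eqref{qubound} with $r=\pi_*$, combined with Lemma~\ref{gap}(b).
\end{proof}

The next lemma is the concentration estimate. It is important that the bound does not depend on $S$.

\begin{lemma}\label{variance}
Let $S\ge0$ and $b\ge1/\mu$. Start the environment from a fixed configuration, run dynamical percolation on $[0,S]$, and apply a fixed finite list of refreshes on $(S,S+b]$. Let $f,g:V\to[0,B]$ be deterministic, with $\|f\|_1\le1$. Then
\[
\Var\ip g{U_{0,S+b}f}\le6\mu b^2B^3/m .
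\]
\end{lemma}

\begin{proof}[\bf Proof]
Put $f_t=U_{0,t}f$. Differentiating $\|f_t\|^2$ shows that, for every environment,
\begin{equation}\label{energy}
\int_0^{S+b}\sum_e\eta_\tau(e)(\nabla_ef_\tau)^2\,d\tau\le m\|f\|^2\le mB .
\end{equation}
For $t\le S$ let $g_t(\cdot,\xi)=\E[U_{t,S+b}^*g\mid\eta_t=\xi]$. The Doob martingale of $\ip g{U_{0,S+b}f}$ is $\ip{g_t(\cdot,\eta_t)}{f_t}$. It has finite variation and jumps only when an edge changes state, so the variance is the expected sum of its squared jumps. When $e$ changes state at time $t$, the jump is $\pm\Delta_e(t)$, where
\[
\Delta_e(t)=\ip{g_t(\cdot,\eta_t^{e,1})-g_t(\cdot,\eta_t^{e,0})}{f_t}
\]
and $\eta^{e,i}$ is $\eta$ with the state of $e$ set to $i$.

Run the environment from $\eta_t^{e,1}$ and from $\eta_t^{e,0}$ with the same refreshes, and let $U^1,U^0$ be the corresponding operators. Let $\sigma$ be the first refresh of $e$ after $t$, or $S+b$ if there is none. The two environments differ only at $e$ and only on $[t,\sigma)$. By Duhamel's formula,
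\[
\Delta_e(t)=-\frac1{2m}\E\Big[\int_t^\sigma\nabla_e\big((U^0_{\tau,S+b})^*g\big)\,\nabla_e\big(U^1_{t,\tau}f_t\big)\,d\tau\ \Big|\ \FF_t\Big].
\]
The first gradient is at most $B$ in absolute value. The time $\sigma-t$ is stochastically dominated by $b$ plus an exponential variable of rate $\mu$, so
\[
\E\Big[\int_t^\sigma\ee^{(\tau-t)/2b}d\tau\ \Big|\ \FF_t\Big]\le4\sqrt\ee\,b\le7b .
\]
When $\eta_t(e)=1$, the operator $U^1$ is the actual one. On that event Cauchy--Schwarz gives
\[
\Delta_e(t)^2\le\frac{7bB^2}{4m^2}\E[A_e(t)\mid\FF_t],\qquad
A_e(t)=\int_t^\sigma\ee^{-(\tau-t)/2b}\,\eta_\tau(e)(\nabla_ef_\tau)^2\,d\tau .
\]
We use this first at the stopping times at which $e$ opens. The corresponding intervals $[t,\sigma)$ are disjoint, so by \eqref{energy} the sum of $A_e(t)$ over all edges and all opening times is at most $mB$. An open edge closes at rate at most $\mu$, and \eqref{energy} gives
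\[
\mu\sum_e\int_0^SA_e(t)\,dt\le2\mu b\cdot mB .
\]
The variance is therefore at most $7bB^3(1+2\mu b)/4m\le6\mu b^2B^3/m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{formula}]
Splitting $\nu$ into $\nu\wedge\pi$ and the remainder, and using convexity, gives $D(\nu\|\pi)\le1+L\tv{\nu-\pi}$. By \eqref{submult} it follows that $\tent\le7\tq$. Together with \eqref{easy}, this is the lower bound.

For the upper bound we may assume, by \eqref{logbound}, that $m$ is large. Let
\[
B=(2m)^{1/8},\qquad b=\mu^{-1}\log(100/\mu),\qquad\delta=0.08+16/L .
\]
Since $\log(1/\mu)\le\min\{K,L\}$, we have $b\le C\kappa/\mu$. Every density $f$ satisfies $\|f\one_{\{f>B\}}\|_1\le(\Ent(f)+1)/\log B$. So a random density with $\E\Ent(f)\le1+L/100$ has
\begin{equation}\label{trunc}
\E\|f\one_{\{f>B\}}\|_1\le\delta .
\end{equation}
Fix $x$ and $\zeta$, and let $f_t$ be the density of $\nu_{x,t}$. With $t_*$ from Proposition~\ref{conditional}, put
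\[
t_1=\tent,\qquad t_2=t_1+t_*,\qquad t_3=t_2+b,\qquad t_4=t_3+\tent .
\]
We will show that $\E_\zeta\tv{\nu_{x,t_4}-\pi}\le1/4$.

\emph{The two ends.} Let $f'=f_{t_1}\one_{\{f_{t_1}\le B\}}$. By \eqref{trunc}, $\E(1-\|f'\|_1)\le\delta$. Next let
\[
u(z,y)=\PP(X_{t_4}=y\mid X_{t_3}=z,\eta)/\pi(y).
\]
Define $u'\le u$ in the same way, with the added requirement that every edge attempted during $[t_3,t_4]$ has been refreshed between $t_2$ and the attempt. Then $u'$ is a function of the refreshes after $t_2$.

A walker with law $\pi$ at time $t_3$ keeps this law given the refreshes, so it attempts each edge at mean rate $1/m$. It therefore violates the added requirement with probability at most $\int_b^\infty\ee^{-\mu s}ds=1/100$. Put $g_y(z)=u'(z,y)\one_{\{u'(z,y)\le B\}}$. Applying \eqref{trunc} to each density $u(z,\cdot)$, we get
\begin{equation}\label{back}
\E\sum_y\pi(y)(1-\|g_y\|_1)\le\delta+\tfrac1{100}.
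\end{equation}
Moreover $\|g_y\|_1\le1$ for all $y$, and $\sum_y\pi(y)g_y(z)\le1$ for all $z$.

\emph{The middle.} We have
\[
f_{t_4}(y)\ge Z_y:=\ip{g_y}{U_{t_1,t_3}f'} .
\]
Let $\GG$ be generated by the refreshes outside $(t_1,t_2]$. Both $f'$ and $g_y$ are $\GG$-measurable, so $\E[Z_y\mid\GG]=\ip{g_y}\psi$, where $\psi=\E[U_{t_1,t_3}f'\mid\GG]$. By Lemma~\ref{variance} and $\mu\ge m^{-1/2}$,
\[
\Var(Z_y\mid\GG)\le6\log^2(100\sqrt m)\,(2m)^{3/8}m^{-1/2},
\]
which tends to zero as $m\to\infty$.

The operator $U_{t_2,t_3}$ is determined by $\eta_{t_2}$ and the refreshes after $t_2$, and those refreshes are independent of $\FF_{t_2}$. Hence
\[
\E[f_{t_3}\mid\GG,\eta_{t_2}]=U_{t_2,t_3}\E[f_{t_2}\mid\FF_{t_1},\eta_{t_2}].
\]
As $U_{t_2,t_3}$ contracts $L^1$, this gives $\frac12\E\|\E[f_{t_3}\mid\GG]-1\|_1\le d_{\rm co}(t_*)$. The function $\E[f_{t_3}\mid\GG]-\psi$ is non-negative and has mass $1-\|f'\|_1$. Thus
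\begin{equation}\label{mid}
\E\|(1-\psi)_+\|_1\le\delta+\tfrac1{100}.
\end{equation}

\emph{Conclusion.} For every $y$,
\[
(1-f_{t_4}(y))_+\le(1-\|g_y\|_1)+\ip{g_y}{(1-\psi)_+}+\big|Z_y-\E[Z_y\mid\GG]\big| .
\]
Average over $y\sim\pi$ and take expectations. By \eqref{back} and \eqref{mid},
\[
\E_\zeta\tv{\nu_{x,t_4}-\pi}\le2\delta+0.02+o(1)=0.18+o(1)
\]
as $m\to\infty$, uniformly in all other parameters.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{quant}(i)]
If $m$ is bounded or $K\ge L/2600$, use \eqref{logbound}. Otherwise $\kappa=K$ and $1/\mu\le L\le\sqrt m$. Proposition~\ref{contraction} and the Markov property of the environment give
\[
\E_\zeta D(\nu_{x,j\ta}\|\pi)\le\ee^{-j/26K}L+13K .
\]
This is at most $L/100$ when $j\ge26K\log200$. So $\tent\le CK\ta$, and Theorem~\ref{formula} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{quant}(ii)]
Fix $V'\subseteq V$ and let $g=\one_{V'}-\pi(V')$, viewed as a function of the full system. Put
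\[
q=p(1-p),\qquad N=100/\mu,\qquad s=\mu^{-1}\log(100/\mu).
\]
Stein's maximal inequality \cite{St} states that $\|\sup_t|P_tF|\,\|\le C\|F\|$ for every reversible Markov semigroup. Hence $g^*=\sup_{t\ge t_0}|P_tg|$ satisfies $\|g^*\|\le C\ee^{-\gamma t_0}$. Choose $t_0=C\gamma^{-1}N\log(1/q)$ so that $q^{-N}\|g^*\|\le1/100$. We claim that for all $x$, all $\xi$ and all $t\ge s+t_0$,
\begin{equation}\label{claim}
|P_tg(x,\xi)|\le\tfrac1{50}+q^{-N}\E_{x,\pi_p}\,g^*(X_s,\eta_s).
\end{equation}
The right side does not involve $\xi$.

Start the system from $(x,\xi)$, and call an edge \emph{old} if the walker attempts it before its first refresh. Given the history of the walker, an edge that has never been attempted is still unrefreshed at time $t$ with probability $\ee^{-\mu t}$. Attempts occur at rate $1$, so the mean number of old edges is at most $1/\mu$. The mean number first attempted after time $s$ is at most $\ee^{-\mu s}/\mu=1/100$. Let $O$ be the set of old edges attempted by time $s$. Then $\PP(|O|>N)\le1/100$.

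Let $\xi'$ agree with $\xi$ on $O$ and with an independent sample of $\pi_p$ elsewhere. Run a second system $(X',\eta')$ from $(x,\xi')$, using the same refreshes, attempt times and choices of neighbours. The two walkers coincide for ever, unless some old edge is first attempted after time $s$. Thus $|P_tg(x,\xi)-\E g(X'_t)|\le1/100$.

Since $O$ depends only on the driving randomness up to time $s$, we have $\E g(X'_t)=\E P_{t-s}g(X'_s,\eta'_s)$. Given that randomness, the law of $\xi'$ has density at most $q^{-|O|}$ with respect to $\pi_p$. Splitting according to whether $|O|\le N$ proves \eqref{claim}.

By stationarity, the last term of \eqref{claim} has $\pi$-average at most $1/100$. It is therefore at most $1/50$ on a set $A$ with $\pi(A)\ge1/2$. From any initial state $\PP(\tau_A>5\thit)\le1/5$. The strong Markov property at $\tau_A$ now shows that $|P_tg|\le1/5+1/25<1/4$ everywhere, for $t=5\thit+s+t_0$. As $V'$ was arbitrary, $\ta\le5\thit+s+t_0$. Lemma~\ref{gap}(c) and $\thit\ge1$ give the stated bound.
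\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Combine \eqref{easy} with both parts of Theorem~\ref{quant}, using $\kappa\le K$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
(i) Use Lemma~\ref{gap}(a) for $u\le1/8$ and $\Lambda\ge\gamma/2$ for $u>1/8$. This gives $I(1/2)+1/\gamma\le C\tsp/(p\mu)$. Also $L\le C\tsp$, since $\gamma_G\le2$ and $\Lambda_G\le1$ on $[\pi_*,1/2]$. Now apply \eqref{qubound} with $r=1/2$. On the torus we have the standard bounds $\gamma_G\ge c(d)n^{-2}$ and $\Lambda_G(u)\ge c(d)n^{-2}u^{-2/d}$, so $\tsp\le C(d)n^2$.

(ii) Clearly $\ta\le t_\infty$. Consider the configuration in which every edge takes its less likely value. There the return density of the environment is at least $(1+\ee^{-\mu t})^m$, so $t_\infty\ge L/\mu$. By \eqref{logbound} we may assume that $m$ is large. If $F\ge0$ is a unit vector whose support has measure at most $u$, then Jensen's inequality gives
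\[
\ee^{-t_\infty\EE(F)}\le\ip F{P_{t_\infty}F}\le2\|F\|_1^2\le2u .
\]
Hence $\Lambda(u)\ge\log(1/2u)/t_\infty$, and
\[
I(r_0)\le t_\infty\log\frac{\log(1/2\pi_*)}{\log(1/2r_0)}\le Ct_\infty .
\]
Conclude by Lemma~\ref{burn} and Theorem~\ref{formula}.

(iii) Here $\mu\ge m^{-1/2}$ and $r_0^{2/d}\le n^{-1/100}$. Lemma~\ref{gap}(a) gives $I(r_0)\le C(d)n^2r_0^{2/d}/(p\mu)\le C(d)n^2$. So $\tent+\kappa/\mu\le C(d)n^2$ by Lemma~\ref{burn}. Now apply Theorems~\ref{formula} and~\ref{old1}.
\end{proof}

\section{Entropy}\label{entropy}

In this section we prove Propositions~\ref{contraction} and~\ref{conditional}. The function
\[
\varphi(a,b)=a\log(a/b)-a+b
\]
is non-negative and jointly convex. Let $w_t$ and $v_t$ be positive probability measures solving the forward equation of a finite chain with rates $q(z,z')$, and let $h=w_t/v_t$. Direct differentiation gives
\begin{equation}\label{diss}
\frac d{dt}D(w_t\|v_t)=-\sum_{z,z'}v_t(z)q(z,z')\varphi(h(z),h(z')).
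\end{equation}

Fix $\zeta$. The law $\rho_t$ of $\eta_t$ under $\PP_\zeta$ is a product measure, in which $e$ is open with probability
\[
p_e=p_e(t)\ge p(1-\ee^{-\mu t}).
\]
The measure $v_t=\pi\times\rho_t$ solves the forward equation of the full system. Let $w_t$ be any other solution, on an interval of positive times, consisting of positive probability measures. Put $h=w_t/v_t$ and $H(t)=D(w_t\|v_t)$. We write $\mathsf E$ for the average over $\xi\sim\rho_t$.

Split the sum in \eqref{diss} according to the type of transition. Let $W_e$ be the contribution of crossings of $e$, and $R_e$ that of changes in the state of $e$. Then
\[
H'=-\sum_e(W_e+R_e).
\]
For a given edge $e$, let $h^1$ and $h^0$ be $h$ with $\xi(e)$ set to $1$ and $0$, and let $\bar h=p_eh^1+(1-p_e)h^0$. In this notation
\[
W_e=-p_e\mathsf E\ip{\LL_eh^1}{\log h^1}=\frac{p_e}{2m}\mathsf E\big[\nabla_eh^1\,\nabla_e\log h^1\big].
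\]
Define
\[
J_e=\mathsf E\sum_x\pi(x)\big[p_e\varphi(h^1,\bar h)+(1-p_e)\varphi(h^0,\bar h)\big](x),\qquad
S_e=p_e\mathsf E\ip{\LL_eh^1}{\log(h^1/\bar h)} .
\]
Let $W,R,J,S$ be the sums of these quantities over $e$. If the environment has law $\rho_t$ under $w_t$, then $J_e$ is the mutual information of $X_t$ and $\eta_t(e)$ given the other edges.

Let $\nu_t$ be the $X$-marginal of $w_t$. Subadditivity of entropy for product measures \cite[Theorem 4.10]{BLM}, applied to $h(x,\cdot)$ for each $x$, gives
\begin{equation}\label{tensor}
D(w_t\|\nu_t\times\rho_t)\le J(t).
\end{equation}

\begin{lemma}\label{edge}
For every edge, $R_e\ge\mu J_e$ and $J_e'\le-R_e+S_e$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\bar w$ and $\bar v$ be the marginals of $w_t$ and $v_t$ obtained by forgetting the state of $e$. Then $\bar h=\bar w/\bar v$, and $J_e=H-\bar H$ with $\bar H=D(\bar w\|\bar v)$.

Run only the refreshes of $e$, for a time $s$, starting from $w_t$ and from $v_t$. With probability $1-\ee^{-\mu s}$ the state of $e$ is replaced by an independent one. By convexity the relative entropy becomes at most $\ee^{-\mu s}H+(1-\ee^{-\mu s})\bar H$. Its derivative at $s=0$ is $-R_e$, by \eqref{diss}. This proves the first claim.

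Next consider the system in which $e$ is forgotten and is never crossed, all other rates being unchanged. The measure $\bar v$ solves its forward equation. The measure $\bar w$ solves the same equation with the additional term $\bar v\,p_e\LL_eh^1$. Therefore
\[
\bar H'=-\sum_{e'\ne e}(\bar W_{e'}+\bar R_{e'})+p_e\mathsf E\ip{\LL_eh^1}{\log\bar h},
\]
where $\bar W_{e'}$ and $\bar R_{e'}$ are computed with $\bar h$ in place of $h$. The rates involved in these terms do not depend on $\xi(e)$, and $\rho_t$ is a product measure. Convexity of $\varphi$ thus gives $\bar W_{e'}\le W_{e'}$ and $\bar R_{e'}\le R_{e'}$. Subtracting $\bar H'$ from $H'$, we get
\[
J_e'\le-R_e-W_e-p_e\mathsf E\ip{\LL_eh^1}{\log\bar h}=-R_e+S_e .\qedhere
\]
\end{proof}

So information about an edge is created only by crossings of that edge. The next lemma bounds the rate at which this happens.

\begin{lemma}\label{source}
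For all $t>0$,
\[
S(t)\le\beta(t):=\mu K+\log\frac1{1-\ee^{-\mu t}} .
\]
For $t\ge1/\mu$ we also have $S\le\frac12R+6KW$.
\end{lemma}

\begin{proof}[\bf Proof]
Write out $S_e$ as a sum over the two orientations $(x,y)$ of $e$:
\[
S_e=\frac{p_e}{2m}\mathsf E\sum_{(x,y)}(b-a)\log\frac az,\qquad a=h^1(x),\quad b=h^1(y),\quad z=\bar h(x).
\]
Note that $a/z\le1/p_e$. Considering the cases $a\ge z$ and $a<z$ separately gives $(b-a)\log(a/z)\le b\log(1/p_e)+z$. Since $p_eh^1\le\bar h$ and $\mathsf E\bar h=\mathsf Eh$, it follows that
\[
S_e\le\big(1+\log(1/p_e)\big)\frac1{2m}\sum_{x\in e}\mathsf Eh(x).
\]
Sum over $e$ and use $\sum_x\pi(x)\mathsf Eh(x)=1$ to obtain the first bound.

For the second we use the following inequality. If $M\ge1$, $0<\theta\le1$ and $\log(a/z)\le M$, then
\begin{equation}\label{scalar}
(b-a)\log\frac az\le\theta\varphi(a,z)+\frac{3M}{2\theta}(b-a)\log\frac ba .
\end{equation}
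To prove it, scale so that $a=1$, and put $\ell=\log(1/z)$. Then $\varphi(1,z)=\ell-1+\ee^{-\ell}$. This is at least $\ell^2/2$ for $\ell\le0$ and at least $\ell^2/(2+\ell)$ for $\ell\ge0$, so in all cases it is at least $\ell^2/3M$. If $b\le2$, then $(b-1)^2\le2(b-1)\log b$, and \eqref{scalar} follows from
\[
(b-1)\ell\le\frac{\theta\ell^2}{3M}+\frac{3M}{4\theta}(b-1)^2 .
\]
If $b>2$, then $(b-1)\ell\le M(b-1)\le\frac32M(b-1)\log b$, which again gives \eqref{scalar}.

For $t\ge1/\mu$ we have $\log(1/p_e)\le1+\log(1/p)=\mu K$. Apply \eqref{scalar} with $M=\mu K$ and $\theta=\mu/2$. Since $\pi(x)\ge1/2m$, we have
\[
\frac{p_e}{2m}\mathsf E\sum_{x\in e}\varphi(h^1(x),\bar h(x))\le J_e .
\]
Hence $S_e\le\frac\mu2J_e+6KW_e$, and $\mu J_e\le R_e$ by Lemma~\ref{edge}.
\end{proof}

We will use that $\int_0^\infty-\log(1-\ee^{-\mu t})\,dt<2/\mu\le2K$. We also note that if $w_t$ starts at time $0$ from $f\pi\times\delta_\zeta$, then it is positive for $t>0$ and $H(0+)=\Ent(f)$. In that case $J(0+)=0$, because $J_e$ is at most the entropy of $\eta_t(e)$.

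\begin{proof}[\bf Proof of Proposition~\ref{contraction}]
By continuity we may assume that $f>0$. Let $T=\ta$, and start $w_t$ from $f\pi\times\delta_\zeta$. By Lemmas~\ref{edge} and~\ref{source},
\[
J'+\tfrac12R\le6KW+\beta(t)\one_{\{t\le1/\mu\}} .
\]
The last term has integral at most $3K$. Therefore
\begin{equation}\label{key}
J(T)+\int_0^TR\,dt\le12K\int_0^TW\,dt+6K .
\end{equation}

The kernel $Q(x,y)=\PP_{x,\zeta}(X_T=y)$ preserves $\pi$, and any two of its rows are within $1/2$ in total variation. By \cite{CIRRSZ}, a stochastic matrix contracts relative entropy at least by the maximal total variation distance between its rows. So $D(\nu_T\|\pi)\le\frac12\Ent(f)$. With \eqref{tensor} this gives
\[
H(T)=D(\nu_T\|\pi)+D(w_T\|\nu_T\times\rho_T)\le\tfrac12\Ent(f)+J(T).
\]
Now $\Ent(f)=H(T)+\int_0^T(W+R)\,dt$. Using \eqref{key} and $K\ge1$, we obtain
\begin{equation}\label{walkcost}
\tfrac12\Ent(f)\le13K\int_0^TW\,dt+6K .
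\end{equation}

Finally let $f_t=U_{0,t}f$. For a fixed environment,
\[
-\frac d{dt}\Ent(f_t)=\frac1{2m}\sum_e\eta_t(e)\,\nabla_ef_t\,\nabla_e\log f_t .
\]
The right side is convex in $f_t$, and $\E_\zeta[f_t\mid\eta_t=\xi]=h(\cdot,\xi)$. By Jensen's inequality its expectation is at least $W(t)$. Thus $\E_\zeta\Ent(f_T)\le\Ent(f)-\int_0^TW\,dt$, and \eqref{walkcost} finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{conditional}]
Let $T=\ta$ and start $w_t$ from $(x,\zeta)$. Lemmas~\ref{edge} and~\ref{source} give $J'\le-\mu J+\beta$. Hence, by \eqref{tensor},
\[
D(w_T\|\nu_T\times\rho_T)\le J(T)\le\int_0^T\ee^{-\mu(T-t)}\beta(t)\,dt\le3K .
\]
The measure $\nu_T\wedge\pi$ has mass $\alpha\ge3/4$. Let $w'_T$ be the law with $X$-marginal $(\nu_T\wedge\pi)/\alpha$ and with the same conditional law of the environment given $X$ as $w_T$. Then $\alpha w'_T\le w_T$, and the chain rule gives
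\[
D(w'_T\|v_T)\le\log\frac1\alpha+\frac{3K}\alpha\le5K .
\]
Also $w'_T/v_T\le1/(\alpha\pi_*)$. Together these show that $D(w'_T\|v_T)\le5\kappa$.

Let $w'_t$, $t\ge T$, evolve with the full system, and call its $X$-marginal $\nu'_t$. Apply the inequalities $H'\le-R\le-\mu J$ and \eqref{tensor} to this solution. We get
\[
\mu\int_T^\infty D(w'_t\|\nu'_t\times\rho_t)\,dt\le5\kappa .
\]
So the integrand is at most $1/288$ at some time $t$ between $2T$ and $T'=2T+1440\kappa/\mu$. At that time $\tv{w'_t-\nu'_t\times\rho_t}\le1/24$ by Pinsker's inequality. Since $t-T\ge\ta$, we also have $\tv{\nu'_t-\pi}\le1/4$. Hence
\[
\tv{w_t-v_t}\le1-\alpha+\frac{7\alpha}{24}\le\frac{15}{32}.
\]
The left side is non-increasing in $t$, so $d_{\rm co}(T')\le15/32$.

It remains to iterate. Given $\eta_s=\xi$, write the difference between the law of $X_s$ and $\pi$ as their total variation distance times a difference of two probability measures. Started with the configuration $\xi$, each of these two measures leads after time $t$ to a joint law within $d_{\rm co}(t)$ of $\pi\times\PP_\xi(\eta_t\in\cdot)$. Thus $d_{\rm co}(s+t)\le2d_{\rm co}(s)d_{\rm co}(t)$. It follows that $2d_{\rm co}(jT')\le(15/16)^j$, and we may take for $t_*$ a fixed multiple of $T'$.
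\end{proof}

\section{Two walkers}\label{twowalkers}

We return to the setting of Section~\ref{setup} and prove Theorem~\ref{general}. We need a version of Nash's argument, in the form used in \cite{GMT}.

\begin{lemma}\label{ode}
Let $r\le1/2$ and $A>0$. Let $y(t)>0$ be continuously differentiable and non-increasing, and suppose that for all $t\ge0$ and all $u\in(0,1/2]$,
\[
y(t)\le-\frac{y'(t)}{2\Lambda(u)}+\frac{2A}u .
\]
If $0<u_0\le\min\{r,4A/y(0)\}$, then $y(t)\le4A/r$ for all $t\ge\int_{u_0}^r\frac{du}{u\Lambda(u)}$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $u(t)=4A/y(t)$. As long as $u(t)\le r$, the hypothesis with $u=u(t)$ reads $u'\ge u\Lambda(u)$. Now integrate.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{general}]
Let $X$ and $X'$ be two walks that are conditionally independent given $\eta$. Then $(X,X',\eta)$ is a Markov chain, reversible with respect to $\pi\times\pi\times\rho$. Denote its semigroup by $P^{(2)}_t$ and its Dirichlet form by $\EE^{(2)}$. Dropping the jumps of $X'$ from the form gives
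\begin{equation}\label{slice}
\EE^{(2)}(F)\ge\sum_{x'}\pi(x')\EE(F(\cdot,x',\cdot)).
\end{equation}
For a function $F$ of $(x,x',\zeta)$ put $\widehat F(x',\zeta)=\sum_x\pi(x)F(x,x',\zeta)$. Since $(X',\eta)$ is itself the joint chain, $\widehat{P^{(2)}_tF}=P_t\widehat F$. Applying \eqref{nash} to each slice in \eqref{slice}, we find for $F\ge0$ that
\begin{equation}\label{nash2}
\|F\|^2\le\frac{\EE^{(2)}(F)}{\Lambda(u)}+\frac2u\|\widehat F\|^2 .
\end{equation}
If $\widehat F=0$, then every slice has mean zero, and so $\EE^{(2)}(F)\ge\gamma\|F\|^2$. The condition $\widehat F=0$ is preserved by the semigroup. Therefore
\begin{equation}\label{gap2}
\|P^{(2)}_sF\|\le\ee^{-\gamma s}\|F\|\qquad\text{whenever }\widehat F=0 .
\end{equation}

For each $\zeta$ let $x_\zeta$ attain the maximum in the statement of the theorem. Define
\[
h_0(x,\zeta)=\frac{\one_{\{x=x_\zeta\}}}{\pi(x)},\qquad
F_0(x,x',\zeta)=h_0(x,\zeta)h_0(x',\zeta),\qquad
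M_0(x,x',\zeta)=\frac{\one_{\{x=x'\}}}{\pi(x)} .
\]
Put $h_t=P_th_0$, $F_t=P^{(2)}_tF_0$ and $M_t=P^{(2)}_tM_0$. Then $\widehat F_t=h_t$ and $\widehat M_t=1$. Since $1+\chi^2(\nu)=\sum_y\nu(y)^2/\pi(y)$, the quantity to be bounded is
\[
\sum_\zeta\rho(\zeta)\,\E_{x_\zeta,x_\zeta,\zeta}\Big[\frac{\one_{\{X_t=X'_t\}}}{\pi(X_t)}\Big]-1=\ip{F_0}{P^{(2)}_t(M_0-1)} .
\]

Write $I=I(r)$. Both $\|h_0\|^2$ and $\|M_0\|^2=|V|$ are at most $1/\pi_*$. The derivative of a squared norm along a reversible semigroup is minus twice the Dirichlet form. So Lemma~\ref{ode} applies with $A=1$ and $u_0=\pi_*$, to $h$ by \eqref{nash} and to $M$ by \eqref{nash2}. It gives
\[
\|h_t\|^2\le4/r,\qquad\|M_t\|^2\le4/r\qquad\text{for all }t\ge I .
\]
From time $I$ on, we can therefore apply Lemma~\ref{ode} to $\|F_t\|^2$ with $A=4/r$. As $\|F_I\|^2\le\pi_*^{-2}$, we may take $u_0=\pi_*^2/r$. Because $\Lambda$ is non-increasing,
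\[
\int_{\pi_*^2/r}^{\pi_*}\frac{du}{u\Lambda(u)}\le\frac{\log(r/\pi_*)}{\Lambda(\pi_*)}\le I .
\]
Hence $\|F_{3I}\|^2\le16/r^2$. For $t=4I+s$, reversibility and \eqref{gap2} now give
\[
\ip{F_0}{P^{(2)}_t(M_0-1)}=\ip{F_{3I}}{P^{(2)}_s(M_I-1)}\le\frac4r\cdot\frac2{\sqrt r}\,\ee^{-\gamma s}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BHP} R. Basu, J. Hermon and Y. Peres. Characterization of cutoff for reversible Markov chains. \emph{Ann. Probab.} 45 (2017).

\bibitem{BS} E. Bolthausen and A.-S. Sznitman. On the static and dynamic points of view for certain random walks in random environment. \emph{Methods Appl. Anal.} 9 (2002).

\bibitem{BCS} C. Bordenave, P. Caputo and J. Salez. Random walk on sparse random digraphs. \emph{Probab. Theory Related Fields} 170 (2018).

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

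\bibitem{CSZ} L. Cai, T. Sauerwald and L. Zanetti. Random walks on randomly evolving graphs. arXiv:2006.10589.

\bibitem{CQS} P. Caputo, M. Quattropani and F. Sau. Cutoff for the averaging process on the hypercube and complete bipartite graphs. arXiv:2212.08870.

\bibitem{CDSZ} S. Chatterjee, P. Diaconis, A. Sly and L. Zhang. A phase transition for repeated averages. \emph{Ann. Probab.} 50 (2022).

\bibitem{CIRRSZ} J. E. Cohen, Y. Iwasa, Gh. Rautu, M. B. Ruskai, E. Seneta and Gh. Zb\u aganu. Relative entropy under mappings by stochastic matrices. \emph{Linear Algebra Appl.} 179 (1993).

\bibitem{DP} J. Ding and Y. Peres. Sensitivity of mixing times. \emph{Electron. Commun. Probab.} 18 (2013).

\bibitem{GMT} S. Goel, R. Montenegro and P. Tetali. Mixing time bounds via the spectral profile. \emph{Electron. J. Probab.} 11 (2006).

\bibitem{HH} N. Halberstam and T. Hutchcroft. Collisions of random walks in dynamic random environments. \emph{Electron. J. Probab.} 27 (2022).

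\bibitem{HS} J. Hermon and P. Sousi. A comparison principle for random walk on dynamical percolation. \emph{Ann. Probab.} 48 (2020).

\bibitem{O} R. I. Oliveira. Mixing and hitting times for finite Markov chains. \emph{Electron. J. Probab.} 17 (2012).

\bibitem{PS} Y. Peres and P. Sousi. Mixing times are hitting times of large sets. \emph{J. Theoret. Probab.} 28 (2015).

\bibitem{PSoS1} Y. Peres, P. Sousi and J. E. Steif. Quenched exit times for random walk on dynamical percolation. arXiv:1707.07619.

\bibitem{PSoS2} Y. Peres, P. Sousi and J. E. Steif. Mixing time for random walk on supercritical dynamical percolation. \emph{Probab. Theory Related Fields} 176 (2020).

\bibitem{PStS} Y. Peres, A. Stauffer and J. E. Steif. Random walks on dynamical percolation: mixing times, mean squared displacement and hitting times. \emph{Probab. Theory Related Fields} 162 (2015).

\bibitem{QS} M. Quattropani and F. Sau. Mixing of the averaging process and its discrete dual on finite-dimensional geometries. arXiv:2106.09552.

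\bibitem{St} E. M. Stein. \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press, 1970.

\bibitem{ZP} J. Zuo and Y. Peres. Sharp diffusivity bounds for random walk on dynamical percolation in high dimensions. arXiv:2612.47879.

\end{thebibliography}
\end{document}
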